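\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\def\Aut{\operatorname{Aut}}
\def\Sym{\operatorname{Sym}}
\def\id{\operatorname{id}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Pp{\mathbb{P}}
\def\w{\mathrm{w}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Portraits for self-similar quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brownlowe and Robertson's theorem that the finitely constrained self-similar quantum group $A_\Pp$ of a quantum permutation group $\Pp$ is isomorphic to the free wreath product $A_\Pp\ast_\w\Pp$. We define a quantum version of the portrait of a tree automorphism, and observe that both $C^*$-algebras are universal for portraits. The same universal property supplies the comultiplications.
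\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An automorphism of the rooted tree $X^*$ of words in a finite alphabet $X$ is described by its \emph{portrait}, which labels each vertex with a permutation of $X$ (see \cite{Nek}). The automorphisms whose labels all lie in a subgroup $P\le\Sym(X)$ form a group $G_P$. These are the simplest of Grigorchuk's self-similar groups of finite type \cite{Gr}, also known as finitely constrained groups. A portrait consists of a label at the root and a portrait on each subtree below the root, and so $G_P\cong G_P\wr P$.

Each ingredient of this formula has a counterpart among the compact quantum groups of Woronowicz \cite{Wor}. Quantum permutation groups are due to Wang \cite{Wang}, and free wreath products to Bichon \cite{Bichon}. Brownlowe and Robertson \cite{BR} defined self-similar quantum groups, and attached one, $A_\Pp=\A_X/J$, to each quantum subgroup $\Pp$ of the quantum permutation group of $X$. Here $\A_X$ is the quantum automorphism group of $X^*$, and the ideal $J$ imposes the relations of $\Pp$ at every vertex. Their main theorem \cite[Theorem~5.7]{BR} says that $A_\Pp\cong A_\Pp\ast_\w\Pp$.

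The full quantum automorphism groups of trees have been studied by several other authors. They appear in the work of Bhowmick, Goswami and Skalski \cite{BGS}. For finite trees they are decomposed into free products and free wreath products in \cite{DKRSZ,Meunier}, and for infinite inhomogeneous trees a result similar to the theorem above is given in \cite[Proposition~5.12]{BCTT}. For a general $\Pp$, the only proof we know of is the one in \cite{BR}. It defines a map on $\A_X$, and shows by an induction over products of generators that this map vanishes on $J$. The inverse is built using the coinverse of $\A_X$, which requires a proof that $J$ is a Woronowicz ideal and a cited result that the coinverse preserves such ideals. A separate theorem is needed to make the free wreath product a quantum group.

We show that all of this can be replaced by the classical argument, provided that the labels are attached to \emph{pairs} of vertices and are allowed to be non-unital representations of $\Pp$. A representation of $A_\Pp$ is then a portrait, and a representation of $A_\Pp\ast_\w\Pp$ is a root label together with the portraits below it. So the two algebras have the same universal property, for a reason that involves no quantum group theory. The comultiplication of $A_\Pp$ comes from a single explicit portrait, and that of the free wreath product is obtained by transporting it.

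Section~\ref{sec:prelim} fixes our conventions. In Section~\ref{sec:shifts} we split the restriction maps of $\A_X$ into orthogonal pieces. In Section~\ref{sec:portraits} we introduce portraits and prove the isomorphism in Theorem~\ref{thm:main}. We take only definitions from \cite{BR}, and prove every statement about them that we use.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a finite set with at least two elements. Ideals are closed and two-sided, and tensor products are minimal. Homomorphisms preserve adjoints, but \emph{are not assumed to be unital}. Recall that finitely many projections with sum $1$ are mutually orthogonal.

\begin{lemma}\label{lem:sum}
Let $A$ and $B$ be $C^*$-algebras with $A$ unital, and let $f_1,\dots,f_n\colon A\to B$ be homomorphisms such that the projections $f_i(1)$ are mutually orthogonal. Then $f:=\sum_i f_i$ is a homomorphism, and $f_i(1)f(a)=f_i(a)=f(a)f_i(1)$ for all $a\in A$.
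\end{lemma}

\begin{proof}
For $i\ne l$ we have $f_i(a)f_l(b)=f_i(a)f_i(1)f_l(1)f_l(b)=0$.
\end{proof}

\begin{definition}[\cite{Wor}]
A unital $C^*$-algebra $A$ with a unital homomorphism $\Phi\colon A\to A\otimes A$ is a \emph{compact quantum group} if $(\Phi\otimes\id)\circ\Phi=(\id\otimes\Phi)\circ\Phi$ and each of $(1\otimes A)\Phi(A)$ and $(A\otimes 1)\Phi(A)$ has dense span in $A\otimes A$. A \emph{quantum subgroup} is a quotient $A/I$ to which $\Phi$ descends. An \emph{isomorphism} of compact quantum groups is a $C^*$-isomorphism that intertwines the comultiplications.
\end{definition}

\begin{example}[\cite{Wang}]
The \emph{quantum permutation group} $A_s(X)$ is the universal unital $C^*$-algebra generated by a matrix of projections $(m_{x,y})_{x,y\in X}$ whose rows and columns all sum to $1$. Its comultiplication sends $m_{x,y}$ to $\sum_{z}m_{x,z}\otimes m_{z,y}$.
\end{example}

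\section{Shifts and restrictions}\label{sec:shifts}

In this section we recall the algebra $\A_X$ and construct its restriction maps. Put $E:=X\times X$. We regard a pair $(u,v)$ of words in $X$ of equal length as one word $\alpha\in E^*$, so that $(u,v)(u',v')=(uu',vv')$. The empty word is denoted by $\varnothing$.

\begin{definition}[{\cite[Definition~3.2]{BR}}]
The algebra $\A_X$ is the universal unital $C^*$-algebra generated by projections $a_\alpha$, $\alpha\in E^*$, such that $a_\varnothing=1$ and
\begin{equation}\label{eq:rel}
a_{u,v}=\sum_{y\in X}a_{ux,vy}=\sum_{y\in X}a_{uy,vx}\quad\text{for all }(u,v)\in E^*,\ x\in X.
\end{equation}
\end{definition}

\begin{remarks}\label{rmks}
\begin{itemize}
\item[(i)] By induction on $n$, each row and each column of $(a_{u,v})_{u,v\in X^n}$ sums to $1$, and hence consists of mutually orthogonal projections.
\item[(ii)] If projections $b_\alpha$ in a $C^*$-algebra $B$ satisfy \eqref{eq:rel}, then $b_\alpha\le b_\varnothing$ for all $\alpha$. The universal property, applied to the corner $b_\varnothing Bb_\varnothing$, gives a homomorphism $\A_X\to B$ with $a_\alpha\mapsto b_\alpha$.
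\item[(iii)] Let $\A_1$ be the $C^*$-subalgebra generated by $\{a_e:e\in E\}$. Applying (ii) to $b_\varnothing=1$ and $b_{xu,yv}=\delta_{u,v}m_{x,y}$ gives a left inverse for the surjection $A_s(X)\to\A_1$, $m_{x,y}\mapsto a_{x,y}$. We therefore identify $\A_1$ with $A_s(X)$.
\end{itemize}
\end{remarks}

For fixed $\alpha\in E^*$ the projections $(a_{\alpha\beta})_{\beta\in E^*}$ satisfy \eqref{eq:rel}. So there is a homomorphism $s_\alpha\colon\A_X\to\A_X$, the \emph{shift} by $\alpha$, with $s_\alpha(a_\beta)=a_{\alpha\beta}$. In particular $s_\alpha(1)=a_\alpha$. By Remarks~\ref{rmks}(i) and Lemma~\ref{lem:sum}, each $v\in X^n$ gives a unital homomorphism
\begin{equation}\label{eq:rho}
\rho_v:=\sum_{u\in X^n}s_{u,v},\qquad\text{and}\qquad s_{u,v}(a)=a_{u,v}\,\rho_v(a)\quad\text{for }a\in\A_X.
\end{equation}
Since $\rho_v(a_{u',v'})=\sum_{u}a_{uu',vv'}$, this is the \emph{restriction by $v$} of \cite[Section~4]{BR}.

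\section{Portraits and finitely constrained quantum groups}\label{sec:portraits}

\subsection{Classical portraits}

This subsection is only motivation. The portrait $(g_v)_{v\in X^*}$ of $g\in G_P$ is defined by $g(vy)=g(v)g_v(y)$ for $y\in X$. To express it in terms of $C(P)$, let $k_{u,v}\colon C(P)\to\C$ be evaluation at $g_v$ if $g(v)=u$, and zero otherwise. If $p_{x,y}$ is the indicator function of $\{\tau\in P:\tau(y)=x\}$, then the equation defining the portrait becomes $k_{ux,vy}(1)=k_{u,v}(p_{x,y})$. This condition still makes sense when $C(P)$ and $\C$ are replaced by noncommutative algebras.

\subsection{Quantum portraits}

For the rest of the paper we fix a quantum subgroup $\Pp=\A_1/I$, with quotient map $q_I$, generators $p_e:=q_I(a_e)$ for $e\in E$, and comultiplication $\Delta_\Pp$.

\begin{definition}[{\cite[Definition~5.1]{BR}}]
Let $J$ be the ideal of $\A_X$ generated by $\bigcup_{v\in X^*}\rho_v(I)$. The \emph{finitely constrained self-similar quantum group} of $\Pp$ is $A_\Pp:=\A_X/J$. We write $q_J$ for the quotient map, and $\bar a_\alpha:=q_J(a_\alpha)$.
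\end{definition}

Constraints of greater depth are also allowed in \cite{BR}, but the free wreath product, and hence \cite[Theorem~5.7]{BR}, concerns only quantum subgroups of $\A_1$.

\begin{definition}
A \emph{portrait} in a $C^*$-algebra $B$ is a family of homomorphisms $k_\alpha\colon\Pp\to B$, $\alpha\in E^*$, such that
\begin{equation}\label{eq:portrait}
k_{\alpha e}(1)=k_\alpha(p_e)\quad\text{for all }\alpha\in E^*,\ e\in E.
\end{equation}
It is \emph{unital} if $B$ is unital and $k_\varnothing(1)=1$.
\end{definition}

\begin{prop}\label{prop:universal}
There is a unital portrait $(j_\alpha)$ in $A_\Pp$ with $j_\alpha(1)=\bar a_\alpha$. For every $C^*$-algebra $B$, the map $f\mapsto(f\circ j_\alpha)$ is a bijection from the homomorphisms $A_\Pp\to B$ onto the portraits in $B$.
\end{prop}

\begin{proof}
The two formulas in \eqref{eq:rho} show that $J$ is also the ideal generated by $\bigcup_{\alpha\in E^*}s_\alpha(I)$. So there are homomorphisms $j_\alpha\colon\Pp\to A_\Pp$ with $j_\alpha\circ q_I=q_J\circ s_\alpha$ on $\A_1$. They satisfy $j_\alpha(1)=\bar a_\alpha$ and $j_\alpha(p_e)=\bar a_{\alpha e}$, and hence form a unital portrait. The map $f\mapsto(f\circ j_\alpha)$ is injective because the $\bar a_\alpha$ generate $A_\Pp$.

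Now let $(k_\alpha)$ be a portrait in $B$. Applying $k_\alpha$ to the row and column sums of $(p_{x,y})$ shows that the projections $k_\alpha(1)$ satisfy \eqref{eq:rel}, so there is a homomorphism $h\colon\A_X\to B$ with $h(a_\alpha)=k_\alpha(1)$. By \eqref{eq:portrait}, $h\circ s_\alpha$ and $k_\alpha\circ q_I$ agree on each $a_e$, and hence on $\A_1$. Thus $h$ vanishes on each $s_\alpha(I)$, and descends to $f\colon A_\Pp\to B$ with $f\circ j_\alpha=k_\alpha$.
\end{proof}

As a first application we recover the quantum group structure of $A_\Pp$.

\begin{prop}\label{prop:cqg}
The algebra $A_\Pp$ is a compact quantum group, with comultiplication given by $\Delta(\bar a_{u,v})=\sum_{w\in X^n}\bar a_{u,w}\otimes\bar a_{w,v}$ for $u,v\in X^n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sum}, each $k_{u,v}:=\sum_{w\in X^n}(j_{u,w}\otimes j_{w,v})\circ\Delta_\Pp$ is a homomorphism. These form a unital portrait in $A_\Pp\otimes A_\Pp$, since
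\[
k_{u,v}(p_{x,y})=\sum_{w\in X^n}\sum_{z\in X}\bar a_{ux,wz}\otimes\bar a_{wz,vy}=k_{ux,vy}(1).
\]
So Proposition~\ref{prop:universal} gives $\Delta$. The rest is standard (compare \cite[Proposition~1.1.4]{NT}). Both $(\Delta\otimes\id)\circ\Delta$ and $(\id\otimes\Delta)\circ\Delta$ send $\bar a_{u,v}$ to $\sum_{w,w'}\bar a_{u,w}\otimes\bar a_{w,w'}\otimes\bar a_{w',v}$. For $b,c\in A_\Pp$, Remarks~\ref{rmks}(i) gives
\begin{align*}
(\bar a_{u,w}\otimes b)\Delta(c)&=\sum_{v\in X^n}(1\otimes b\,\bar a_{w,v})\Delta(\bar a_{u,v}c),\\
(b\otimes\bar a_{w,v})\Delta(c)&=\sum_{u\in X^n}(b\,\bar a_{u,w}\otimes 1)\Delta(\bar a_{u,v}c).
\end{align*}
Hence the closed spans of $(1\otimes A_\Pp)\Delta(A_\Pp)$ and $(A_\Pp\otimes 1)\Delta(A_\Pp)$ are left ideals of $A_\Pp\otimes A_\Pp$. Both contain $1$, so both are the whole algebra.
\end{proof}

The case $I=0$ gives the comultiplication of $\A_X$, and so $A_\Pp$ is a quantum subgroup of $\A_X$. Since $\rho_x\circ\rho_v=\rho_{xv}$, we also have $\rho_x(J)\subseteq J$ for all $x\in X$, which is self-similarity in the sense of \cite{BR}.

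\subsection{The free wreath product decomposition}

We use the following form of Bichon's construction; see \cite[Remark~2.4]{Bichon} and \cite[Definition~5.5]{BR}.

\begin{definition}
Let $(A,\Phi)$ be a compact quantum group. The \emph{free wreath product} $A\ast_\w\Pp$ is the universal unital $C^*$-algebra generated by the ranges of unital homomorphisms $\iota$ on $\Pp$ and $\nu_x$ on $A$, $x\in X$, such that $\iota(p_{x,y})$ commutes with $\nu_x(A)$ for all $x,y\in X$. Its comultiplication $\Phi_\w$ is determined by
\begin{equation}\label{eq:Phiw}
\begin{aligned}
\Phi_\w(\iota(p_{x,y}))&=\sum_{z\in X}\iota(p_{x,z})\otimes\iota(p_{z,y}),\\
\Phi_\w(\nu_x(a))&=\sum_{z\in X}(\nu_x\otimes\nu_z)(\Phi(a))\,(\iota(p_{x,z})\otimes 1).
\end{aligned}
\end{equation}
\end{definition}

We do not assume that \eqref{eq:Phiw} defines a compact quantum group. For $A=A_\Pp$ this is part of what we prove.

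\begin{thm}[{\cite[Theorem~5.7]{BR}}]\label{thm:main}
For every quantum subgroup $\Pp$ of $\A_1$, the formulas \eqref{eq:Phiw} make $A_\Pp\ast_\w\Pp$ a compact quantum group, and there is a unital isomorphism of compact quantum groups $\pi\colon A_\Pp\to A_\Pp\ast_\w\Pp$ such that
\begin{equation}\label{eq:pi}
\pi(\bar a_{xu,yv})=\iota(p_{x,y})\,\nu_x(\bar a_{u,v})\quad\text{for all }x,y\in X,\ (u,v)\in E^*.
\end{equation}
\end{thm}

For the proof we split the maps $\nu_x$ in the same way as we split the restrictions. The commutation relation makes $t_{x,y}(a):=\iota(p_{x,y})\nu_x(a)$ a homomorphism $A\to A\ast_\w\Pp$, and
\begin{equation}\label{eq:t}
t_{x,y}(1)=\iota(p_{x,y}),\qquad \nu_x=\sum_{y\in X}t_{x,y}.
\end{equation}
This way of viewing the free wreath product is known for $\Pp=\A_1$: compare \cite[Example~2.5]{Bichon}, and the description by a graph of $C^*$-algebras in \cite{FT}.

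\begin{lemma}\label{lem:wreath}
Let $B$ be a unital $C^*$-algebra. The map $g\mapsto(g\circ\iota,(g\circ t_e)_{e\in E})$ is a bijection from the unital homomorphisms $A\ast_\w\Pp\to B$ onto the pairs $(k,(f_e)_{e\in E})$ in which $k\colon\Pp\to B$ is a unital homomorphism and the $f_e\colon A\to B$ are homomorphisms with $f_e(1)=k(p_e)$.
\end{lemma}

\begin{proof}
The map is well defined and injective by \eqref{eq:t}. Given such a pair, Lemma~\ref{lem:sum} shows that $f_x:=\sum_yf_{x,y}$ is a unital homomorphism with $k(p_{x,y})f_x(a)=f_{x,y}(a)=f_x(a)k(p_{x,y})$. So there is a unital homomorphism $g$ with $g\circ\iota=k$ and $g\circ\nu_x=f_x$, and it satisfies $g\circ t_{x,y}=f_{x,y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every nonempty word in $E^*$ is uniquely of the form $e\alpha$ with $e\in E$. So a unital portrait in $B$ is the same thing as a unital homomorphism $k_\varnothing\colon\Pp\to B$ together with, for each $e\in E$, a portrait $(k_{e\alpha})_{\alpha\in E^*}$ satisfying $k_e(1)=k_\varnothing(p_e)$. By Proposition~\ref{prop:universal}, the latter portraits correspond, via $k_{e\alpha}=f_e\circ j_\alpha$, to homomorphisms $f_e\colon A_\Pp\to B$ with $f_e(1)=k_\varnothing(p_e)$. These are exactly the data in Lemma~\ref{lem:wreath}. Therefore
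\[
j'_\varnothing:=\iota,\qquad j'_{e\alpha}:=t_e\circ j_\alpha
\]
is a unital portrait in $A_\Pp\ast_\w\Pp$, and every unital portrait is its image under a unique unital homomorphism. The portrait $(j_\alpha)$ in $A_\Pp$ has the same universal property, so there is a unital $C^*$-isomorphism $\pi$ with $\pi\circ j_\alpha=j'_\alpha$ for all $\alpha$. Evaluating at $1$ gives $\pi(\bar a_{e\alpha})=t_e(\bar a_\alpha)$, which is \eqref{eq:pi}.

Now put $\Phi_\w:=(\pi\otimes\pi)\circ\Delta\circ\pi^{-1}$. This makes $A_\Pp\ast_\w\Pp$ a compact quantum group and $\pi$ an isomorphism of compact quantum groups, so it remains to check \eqref{eq:Phiw} with $\Phi=\Delta$. We have
\[
\Phi_\w\circ t_{x,y}=\sum_{z\in X}(t_{x,z}\otimes t_{z,y})\circ\Delta,
\]
because both sides are homomorphisms (the right side by Lemma~\ref{lem:sum}), and for $u,v\in X^n$ both send $\bar a_{u,v}$ to $\sum_{z\in X}\sum_{w\in X^n}\pi(\bar a_{xu,zw})\otimes\pi(\bar a_{zw,yv})$. Evaluating this identity at $1$ gives the first formula in \eqref{eq:Phiw}. Summing it over $y$ gives $\Phi_\w\circ\nu_x=\sum_z(t_{x,z}\otimes\nu_z)\circ\Delta$, which is the second.
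\end{proof}

\begin{example}
Portraits also make it easy to construct representations of $A_\Pp$. Let $k_\varnothing$ be a faithful unital representation of $\Pp$ of infinite multiplicity on a separable Hilbert space. Recursively, the range of $k_\alpha(p_e)$ is either zero or infinite-dimensional. Let $k_{\alpha e}$ be zero in the first case, and a copy of $k_\varnothing$ acting on that range in the second. Proposition~\ref{prop:universal} gives a representation $f$ of $A_\Pp$ with $f\circ j_\varnothing=k_\varnothing$, and so $j_\varnothing$ embeds $\Pp$ in $A_\Pp$. In particular $A_\Pp$ is nonzero, and, as noted in \cite[Example~5.8]{BR}, it is noncommutative if $\Pp$ is.
\end{example}

\end{document}
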